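# A short proof that the 4-strand Burau representation is unfaithful modulo 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibson, Williamson and Yacobi showed, by a computer calculation, that the Burau representation of $B_4$ is not faithful modulo 5. We give a proof that can be checked by hand. We exhibit a commutator of infinite order whose Burau matrix is unipotent modulo 5. Both properties follow from one trace formula and an eight-line table of additions.

## 1. Introduction

The reduced Burau representation $\pi\colon B_4\to \mathrm{GL}_3(\mathbb Z[v,v^{-1}])$, in the normalization of [GWY], is given on the Artin generators by

$$
\pi(\sigma_1)=\begin{pmatrix}-v^2&-v&0\\0&1&0\\0&0&1\end{pmatrix},\quad
\pi(\sigma_2)=\begin{pmatrix}1&0&0\\-v&-v^2&-v\\0&0&1\end{pmatrix},\quad
\pi(\sigma_3)=\begin{pmatrix}1&0&0\\0&1&0\\0&-v&-v^2\end{pmatrix}.
$$

Write $\pi\otimes\mathbb F_p$ for its reduction modulo a prime $p$.

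**Theorem.** *Let*

$$
\alpha=\sigma_1\sigma_3,\qquad
\beta=\sigma_2\,\sigma_3^{-1}\,\sigma_2\,\sigma_1^{-2}\,\sigma_2\,\sigma_3^{-1}\,\sigma_2,\qquad
g=\beta\alpha\beta^{-1}\alpha^{-1}.
$$

*Then $g^5$ is a nontrivial element of the kernel of $\pi\otimes\mathbb F_5$. In particular, $\pi\otimes \mathbb F_5$ is not faithful.*

### Previous results

The integral Burau representation of $B_n$ is unfaithful for $n\ge5$, by work of Moody [M], Long–Paton [LP] and Bigelow [B]. A recent preprint of Bharathram, Birman and Brendle [BBB] gives a proof that it is faithful for $n=4$.

Cooper and Long showed that $\pi\otimes\mathbb F_p$ is unfaithful for $p=2$ [CL1] and $p=3$ [CL2], and left $p=5$ open. Gibson, Williamson and Yacobi [GWY] settled that case, and theirs is the only earlier proof I know of. They list three kernel elements found by a randomized search. The shortest is $\Delta^{-27}$ times a positive word of 162 letters, where $\Delta$ is the half twist. That these elements lie in the kernel is checked by computer.

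### What is new

The new contribution is the proof. It replaces the product of 162 matrices by the action of eight letters on one vector, and it needs neither a computer nor a normal form for braids. The only theorem it uses is Cayley–Hamilton. It also explains the relation: a unipotent $3\times3$ matrix in characteristic 5 has trivial fifth power.

The proof owes two things to earlier work, though it depends logically on neither.

- I found $\beta$ by analysing the longest of the three words in [GWY], which turns out to be a conjugate of $g^5$ (see Section 3). This structure is not noted in [GWY].
- The idea of controlling a commutator by a single pairing goes back to [M, LP, B]. There the pairing vanishes and the two matrices commute. Here it does not vanish, and the commutator is unipotent instead.

## 2. Proof of the theorem

Put $A=\pi(\alpha)$, $B=\pi(\beta)$ and $G=\pi(g)$. A bar denotes the substitution $v\mapsto v^{-1}$, applied entrywise to matrices. The three displayed matrices satisfy $\pi(\sigma_j)^{-1}=\overline{\pi(\sigma_j)}$. Since $\sigma_1$ and $\sigma_3$ commute and the word $\beta$ is a palindrome, it follows that

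$$
A^{-1}=\overline A,\qquad B^{-1}=\overline B .
$$

### Step 1. The trace of $G$ depends on one polynomial

Set

$$
d=-v-v^{-1},\qquad e=(1,d,1)^{T},\qquad f=(0,1,0),\qquad P=fBe .
$$

The bar fixes $e$ and $f$, so $fB^{-1}e=\overline P$. The rank-one matrix $E=ef$ has trace $fe=d$, and

$$
A=\begin{pmatrix}-v^2&-v&0\\0&1&0\\0&-v&-v^2\end{pmatrix}=-v^2(I+v^{-1}E),
\qquad A^{-1}=-v^{-2}(I+vE).
$$

With $E'=BEB^{-1}$ we therefore have

$$
G=(I+v^{-1}E')(I+vE),\qquad G^{-1}=(I+v^{-1}E)(I+vE').
$$

Now $\operatorname{tr}E'=\operatorname{tr}E=d$ and $\operatorname{tr}(E'E)=\operatorname{tr}(EE')=(fBe)(fB^{-1}e)=P\overline P$. Expanding the two products gives

$$
\operatorname{tr}G=\operatorname{tr}G^{-1}=3+P\overline P-d^2. \tag{1}
$$

### Step 2. Computing $P$

Put $q=-v^2$, and write column vectors in the form $(x,\,-vy,\,z)^T$. Each letter of $\beta$ changes just one of $x,y,z$:

$$
\sigma_1^{-1}\colon\ x\mapsto q^{-1}x+y,\qquad
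\sigma_2\colon\ y\mapsto qy+x+z,\qquad
\sigma_3^{-1}\colon\ z\mapsto q^{-1}z+y .
$$

The vector $e$ has $x=z=1$ and $y=1-q^{-1}$. Apply the eight letters of $\beta$ to it in turn.

| letter | updated coordinate |
|---|---|
| $\sigma_2$ | $y=q+1$ |
| $\sigma_3^{-1}$ | $z=q+1+q^{-1}$ |
| $\sigma_2$ | $y=q^2+2q+2+q^{-1}$ |
| $\sigma_1^{-1}$ | $x=q^2+2q+2+2q^{-1}$ |
| $\sigma_1^{-1}$ | $x=q^2+3q+4+3q^{-1}+2q^{-2}$ |
| $\sigma_2$ | $y=q^3+3q^2+6q+6+4q^{-1}+2q^{-2}$ |
| $\sigma_3^{-1}$ | $z=q^3+3q^2+6q+7+5q^{-1}+3q^{-2}$ |
| $\sigma_2$ | $y=q^4+4q^3+10q^2+15q+15+10q^{-1}+5q^{-2}$ |

Since $P$ is the middle entry of $Be$,

$$
P=-v\,\bigl(q^4+4q^3+10q^2+15q+15+10q^{-1}+5q^{-2}\bigr). \tag{2}
$$

### Step 3. The braid $g^5$ lies in the kernel

Work modulo 5. By (2),

$$
P\equiv -v(q^4-q^3)=-v^9-v^7=v^8d,
$$

so $P\overline P\equiv d^2$. By (1), $\operatorname{tr}G=\operatorname{tr}G^{-1}\equiv3$. As $G$ is a commutator, $\det G=1$, so its characteristic polynomial is

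$$
X^3-(\operatorname{tr}G)X^2+(\operatorname{tr}G^{-1})X-1\equiv (X-1)^3 .
$$

By Cayley–Hamilton, $(G-I)^3\equiv0$. Hence $G^5-I\equiv(G-I)^5\equiv0$.

### Step 4. The braid $g^5$ is nontrivial

Return to integer coefficients and substitute $v=i\in\mathbb C$. Then $q=1$ and $d=0$, and (2) gives $P=-60i$ and $\overline P=60i$. By (1), the complex matrix $G|_{v=i}$ has trace $3603$. A complex $3\times 3$ matrix of finite order has trace of absolute value at most 3, because its eigenvalues are roots of unity. So $g$ has infinite order, and $g^5\neq1$. $\blacksquare$

## 3. Remarks

Neither remark is needed for the proof.

**Where $\beta$ comes from.** The third kernel element of [GWY], called $\kappa_2$ there, is $\Delta^{-33}$ times a word of 198 letters. Apart from its first 6 and last 12 letters, that word has period 36. Writing $j$ for $\sigma_j$, it reads

$$
\kappa_2=\Delta^{-33}\,\alpha^3\,(u\alpha r)^5\,w^3,
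$$

where

$$
u=2\,(21332)^2\,2,\qquad r=(12321)(1321)(213)(1321)(213)(132),\qquad w=2132 .
$$

Recall that $\Delta=132132$, that conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_3$ and fixes $\sigma_2$, and that $\Delta^2$ is central. The three words simplify as follows.

- We have $w=\alpha^{-1}\Delta=\Delta\alpha^{-1}$.
- We have $21332=\sigma_3^{-1}\sigma_2\sigma_1^{-1}\Delta$, so $u=\beta\Delta^2$.
- We have $\alpha u=(132)(213)(32)(213)(32)(2)$. Pairing these six factors with those of $r$, from the inside outwards, gives $r\alpha u=\Delta^6$.

Thus $u\alpha r=\Delta^6g$, and $\kappa_2=w^{-3}g^5w^3$. So the theorem also verifies $\kappa_2$ by hand.

**The prime 2.** Formula (1) holds for any palindrome in place of $\beta$. For the one-letter palindrome $\sigma_2$, the first row of the table gives $P=v^3-v\equiv v^2d\pmod 2$. The commutator $\sigma_2\alpha\sigma_2^{-1}\alpha^{-1}$ is therefore unipotent modulo 2, while its trace at $v=i$ is 7. Its fourth power is a nontrivial element of the kernel of $\pi\otimes\mathbb F_2$, which recovers the unfaithfulness result of [CL1].
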